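# The exact order barrier for explicit exponential Runge–Kutta methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $p\ge2$, an explicit exponential Runge–Kutta method needs exactly $(p^2-3p+6)/2$ stages to converge with order $p$ on semilinear parabolic problems. We construct optimal methods of all orders. The lower bound already holds on linear reaction–diffusion systems with polynomial solutions, and it extends to implicit–explicit methods. We then prove that boundary corrections of Cano–Moreta type restore any classical order with no CFL condition. They therefore beat the barrier, asymptotically by a factor of at least two.

## 1. Introduction and results

Consider
$$u'=Au+f(t,u),\qquad 0\le t\le1, \tag{1}$$
and $s$-stage schemes with constant step $h$, $t_n=nh$ and $u_0=u(0)$:
$$
\begin{aligned}
U_i&=\chi_i(hA)u_n+h\sum_{j<i}a_{ij}(hA)F_j,\qquad F_j=f(t_n+c_jh,U_j),\\
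u_{n+1}&=R(hA)u_n+h\sum_{j\le s}b_j(hA)F_j .
\end{aligned}\tag{2}
$$
We assume throughout that $c_1=0$, that $R(0)=1$, and that all coefficient functions are real and bounded on $(-\infty,0]$.

An *explicit exponential Runge–Kutta (EERK) method* has $R(z)=e^z$ and $\chi_i(z)=e^{c_iz}$ with $c_i\ge0$. Its $a_{ij},b_j$ are linear combinations of functions $\varphi_k(\gamma z)$, $\gamma\ge0$, where
$$\varphi_0(z)=e^z,\qquad \varphi_k(z)=\int_0^1e^{(1-\xi)z}\frac{\xi^{k-1}}{(k-1)!}\,d\xi .$$

A scheme has *classical order* $p$ if its local error is $O(h^{p+1})$ for every fixed matrix $A$ and smooth $f$. An EERK method has *stiff order* $p$ if $\max_n\|u_n-u(t_n)\|=O(h^p)$ under the usual parabolic hypotheses:

**(H)** $A$ generates an analytic semigroup on a Banach space $X$, with $\|e^{tA}\|+\|tAe^{tA}\|\le M$ for $0<t\le1$. The solution $u$ is $C^1$ with values in $D(A)$, and $t\mapsto f(t,u(t))$ is $C^p$. Both $f$ and $f_u$ are bounded and Lipschitz in a tube around the solution.

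Stiff order is thus defined by convergence, without reference to any list of sufficient order conditions.

### Previous results

There are two established ways to avoid order reduction with EERK methods.

The first is to impose stiff order conditions.

- Hochbruck and Ostermann [4] obtained orders 2, 3, 4 with 2, 3, 5 stages. Four stages cannot satisfy their fourth-order conditions.
- Luan and Ostermann [5] obtained order 5 with 8 stages. They showed that their conditions have no solution with at most 6 stages, which left 7 undecided.
- Luan and Alhsmy [7] obtained order 6 with 15 stages.
- Iterated interpolation gives any order $p$ with $1+p(p-1)/2$ stages (see [6–8]).

I know of no earlier superlinear lower bound.

The second is to add boundary corrections to a method of classical order $p$. Cano and Moreta [1], following Cano and Reguera [3], did this for local orders up to 4. For local orders 3 and 4 they needed a CFL condition $h\le C\Delta x^\gamma$. In [2] they removed it for local order 3, under conditions on the coefficients. Arranz-Simón and Ostermann [9] recovered the classical order for linear problems, and the stiff order for semilinear problems with inhomogeneous boundary data.

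The motivation of [1] was that high stiff order appears to cost extra stages. We determine that cost exactly.

### New results

Put
$$S(p)=2+\frac{(p-1)(p-2)}2=\frac{p^2-3p+6}{2}.$$

**Theorem 1.** *For every $p\ge2$, the minimal number of stages of an EERK method of stiff order $p$ is $S(p)$.*

In particular, order 5 is impossible with 7 stages, and order 6 needs exactly 12.

The lower bound holds much more generally. A *test problem* is a system
$$u_t=\operatorname{diag}(\kappa_r)\,u_{xx}+J(t)u+\psi(t,x),\qquad 0<x<\pi,$$
with at most $p$ components and constants $\kappa_r\ge0$. The diffusing components satisfy homogeneous Dirichlet conditions, and $J$, $\psi$ and the solution are polynomials. Here $A$ is the diffusion operator, and functions of $A$ are defined by sine series.

**Theorem 2.** *Let $p\ge2$. Suppose that on every test problem a scheme (2) satisfies*
$$\|u_N-u(1)\|_{L^1}=o(h^{p-1/2})\qquad\text{as }h=1/N\to0. \tag{3}$$

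*(a) Then $s\ge S(p)$, unless $R$ agrees, outside a finite set, with a quotient of two polynomials of degree at most $p-2$.*

*(b) For any $R$ and $p\ge3$, we have $s\ge S(p)-(p-3)$.*

Diagonally implicit IMEX Runge–Kutta methods have the form (2) if their stability function is bounded on $(-\infty,0]$ and their diagonal entries are positive, except possibly for a zero first entry. Indeed, if $\tilde a,\hat a$ are the implicit and explicit matrices, then $\chi=(I-z\tilde a)^{-1}\mathbf 1$ is bounded and $a=(I-z\tilde a)^{-1}\hat a=O(1/|z|)$. A rational approximation of $e^z$ with only real poles and numerator degree $k$ has order at most $k+1$ [11]. So such a method of classical order $p$ also needs $S(p)$ stages to avoid order reduction.

**Theorem 3.** *Let $p\ge1$. Every EERK method of classical order $p$, with the boundary corrections of Section 5, converges with order $p$ in the maximum norm on reaction–diffusion systems with smooth solutions and time-dependent Dirichlet, Neumann or Robin data. No stages are added. Moreover, every classical explicit Runge–Kutta method of order $p$ yields such a corrected scheme with the same number of stages.*

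Theorem 3 is proved with continuous space, which is the limit a CFL condition excludes. For central differences in one dimension with Dirichlet data, we also prove the bound $C(h^p+\Delta x^2)$ with no relation between $h$ and $\Delta x$.

The table compares stage counts. Its last row uses the classical methods in [12, Chapter II], including Gragg extrapolation, which has $p^2/4+1$ stages for even $p$.

| Order $p$ | 4 | 5 | 6 | 7 | 8 | large $p$ |
|---|---|---|---|---|---|---|
| Previous constructions | 5 | 8 | 15 | 22 | 29 | $1+p(p-1)/2$ |
| **Exact minimum** | **5** | **8** | **12** | **17** | **23** | $(p^2-3p+6)/2$ |
| Sufficient with boundary corrections | 4 | 6 | 7 | 9 | 11 | $p^2/4+O(p)$ |

These numbers count evaluations of $f$ and do not measure computing time. The barrier concerns systems. It makes no claim about scalar equations alone, multistep methods, or methods that use the Jacobian of $f$.

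## 2. Necessary conditions for convergence

Write $a(z)=(a_{ij}(z))$, a strictly lower triangular matrix. Let $b(z)$ be the row of weights, let $\chi(z)$ and $c$ be columns, and put $\Gamma=\operatorname{diag}(c)$. Polynomials act on $c$ componentwise.

For a polynomial $P(\theta)$ define the defects
$$
\begin{aligned}
d(z)[P]&=\chi(z)P(0)+a(z)(P'-zP)(c)-P(c)\in\mathbb R^s,\\
\rho(z)[P]&=R(z)P(0)+b(z)(P'-zP)(c)-P(1)\in\mathbb R .
\end{aligned}
$$
Define
$$V_q=\operatorname{span}\bigl\{a(z_1)\cdots a(z_{m-1})\,d(z_m)[\theta^j]:\ m\ge1,\ j\ge0,\ m+j\le q,\ z_i<0\bigr\}.$$
Then $V_q=\{0\}$ for $q\le0$, $V_q\subset V_{q+1}$, and $a(z)V_q\subset V_{q+1}$ for $z<0$.

**Lemma 4.** *If (3) holds, then for every $z<0$:*

- **(N1)** $\rho(z)[P]=0$ *whenever* $\deg P\le p-2$;
- **(N2)** $b(z)V_{p-2}=0$ *and* $b(z)\Gamma V_{p-3}=0$;
- **(N3)** $b(0)V_{p-1}=0$ *and* $b(0)c=\frac12$.

*Proof.* We use a chain of species with different diffusivities, a PDE version of the matrices in [5, Lemmas 5.1–5.2].

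**The test problems.** Fix $m,j\ge0$, $\epsilon\in\{0,1\}$, $z_0\le0$ and $z_1,\dots,z_m<0$. Number the components $0,\dots,m$ and put
$$\kappa_r=-z_r,\qquad w(x)=x(\pi-x),\qquad u^*=(0,\dots,0,t^jw).$$
Let $J(t)v=(t^\epsilon v_1,v_2,\dots,v_m,0)$, with $J=0$ if $m=0$. Take
$$f(t,u)=J(t)(u-u^*)+u^*_t-Au^*,$$
so that $u^*$ is the solution.

Let $\nu$ be odd, $N=\nu^2$ and $h=1/N$. The sine modes decouple. On the mode $\sin\nu x$, the operator $hA$ multiplies component $r$ by $z_r$. The coefficient of $w$ in this mode is $8/(\pi\nu^3)$.

Let $e_r^n\in\mathbb R$ and $E_r^n\in\mathbb R^s$ be the coefficients, in this mode, of the global error and the stage errors of component $r$. Put $\eta=\frac8\pi h^{j+3/2}$ and $P_n(\theta)=(n+\theta)^j$. Then $e_r^0=0$, and
$$E_m^n=\chi(z_m)e_m^n+\eta\,d(z_m)[P_n],\qquad e_m^{n+1}=R(z_m)e_m^n+\eta\,\rho(z_m)[P_n].\tag{4}$$
For $1\le r<m$,
$$E_r^n=\chi(z_r)e_r^n+h\,a(z_r)E_{r+1}^n,\qquad e_r^{n+1}=R(z_r)e_r^n+h\,b(z_r)E_{r+1}^n.\tag{5}$$
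If $m\ge1$,
$$e_0^{n+1}=R(z_0)e_0^n+h^{1+\epsilon}b(z_0)(nI+\Gamma)^\epsilon E_1^n.\tag{6}$$

**An observation.** Suppose that
$$e_0^{n+1}=R(z_0)e_0^n+\tfrac8\pi h^{k+3/2}\beta,\tag{7}$$
with $\beta$ independent of $n$ and $h$. Since $N$ is odd, $\sum_{n<N}y^n\ge\frac12$ for every real $y$. Hence $|e_0^N|\ge\frac4\pi|\beta|h^{k+3/2}$. If $z_0=0$, then $|e_0^N|=\frac8\pi|\beta|h^{k+1/2}$. Sine coefficients are bounded by the $L^1$ norm, so (3) forces $\beta=0$ provided that
$$k\le p-2,\qquad\text{or}\qquad z_0=0\ \text{ and }\ k\le p-1.\tag{8}$$

**Proof of (N1).** Take $m=0$ and use induction on $j\le p-2$. The induction hypothesis gives $\rho(z_0)[P_n]=\rho(z_0)[\theta^j]$. So (4) has the form (7) with $k=j$, and $\rho(z_0)[\theta^j]=0$.

**The orthogonality relations.** Let $m\ge1$ and $k=m+j+\epsilon$. We prove by induction on $k$ that (8) implies
$$\beta:=b(z_0)\Gamma^\epsilon a(z_1)\cdots a(z_{m-1})d(z_m)[\theta^j]=0 .$$
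Since $j\le p-2$, (N1) gives $e_m^n=0$ for all $n$. Now descend through $r=m-1,\dots,1$. If $e_{r+1}^n,\dots,e_m^n$ vanish, then
$$E_{r+1}^n=\eta h^{m-r-1}a(z_{r+1})\cdots a(z_{m-1})d(z_m)[P_n]\in V_{k-1}.$$
As $k-1\le p-2$, the induction hypothesis gives $b(z_r)E_{r+1}^n=0$. By (5), $e_r^n=0$ for all $n$. We arrive at
$$E_1^n=\eta h^{m-1}a(z_1)\cdots a(z_{m-1})d(z_m)[P_n].$$
Insert this in (6) and expand in powers of $n$. Terms with a positive power of $n$ have a smaller value of $k$, so they vanish by induction. What remains is (7), whence $\beta=0$. This proves (N2) and the first half of (N3).

Finally take $m=0$ and $\kappa_0=0$. For $j=1$ the final error is $(b(0)\mathbf 1-1)w$, so $b(0)\mathbf 1=1$. For $j=2$ it is then $h(2b(0)c-1)w$, so $b(0)c=\frac12$. ∎

## 3. Proof of the barrier

Dimension counts for subspaces of defects were used for weak stage order in [10]. The new ingredient here is a nilpotent matrix that acts as the identity on polynomials, modulo defects. Assume (3) throughout this section.

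**Lemma 5.** *There is a strictly lower triangular matrix $T$ such that*
$$TV_q\subset V_{q+1}\quad\text{for all }q,\qquad (I-T)c^j\in V_{j+1}\quad(1\le j\le p).$$

*Proof.* For a polynomial $F$ and $z<0$, put
$$\Phi_zF=\sum_{k\ge0}z^{-k-1}F^{(k)} .$$
The polynomial $P=\Phi_zF$ solves $P'-zP=-F$. For $F=\theta^j$ we obtain
$$V_{j+1}\ni d(z)[z\Phi_zF]=j!\,z^{-j}\chi(z)-z\,a(z)c^j-z(\Phi_zF)(c).$$
Let $z\to-\infty$. The first term tends to $0$, because $j\ge1$ and $\chi$ is bounded. Also $z(\Phi_zF)(c)\to c^j$. Hence $-z\,a(z)c^j\to c^j$ in $\mathbb R^s/V_{j+1}$.

Let $\mathcal M=\operatorname{span}\{a(z):z<0\}$. The linear map
$$\mathcal M\to\bigoplus_{j=1}^p\mathbb R^s/V_{j+1},\qquad T\mapsto(Tc^j)_j,$$
has closed range, since the spaces are finite-dimensional. So some $T\in\mathcal M$ is mapped to $(c^j)_j$. Every element of $\mathcal M$ is strictly lower triangular and maps $V_q$ into $V_{q+1}$. ∎

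For $0\le q\le p$ define
$$K_q=\operatorname{span}\{T^kc^j:\ j\ge1,\ k\ge0,\ j+k\le q\}.$$
The matrix $I-T$ is invertible. Every vector of $K_q$ has first coordinate zero, because $c_1=0$. Together with Lemma 5, this gives
$$\dim K_q\le s-1,\qquad (I-T)K_q\subset V_{q+1}.\tag{9}$$

**Lemma 6.** *$K_q\subsetneq K_{q+1}$ for $0\le q\le p-2$.*

*Proof.* Otherwise $K_q=K_{q+1}$ contains $c$ and is $T$-invariant. Since $I-T$ is injective,
$$c\in K_q=(I-T)K_q\subset V_{p-1}.$$
This contradicts (N3). ∎

Call $q$ *regular* if no nonzero polynomial $F$ of degree at most $q$ satisfies $F(0)=0$ and $F(c)\in V_q$.

**Lemma 7.** *If $q$ is regular, then $\dim K_q=q(q+1)/2$.*

*Proof.* Suppose the $q(q+1)/2$ generators are dependent. Then
$$\sum_{j=1}^qQ_j(T)c^j=0$$
for polynomials $Q_j(y)$, not all zero, with $\deg Q_j\le q-j$. Since $I-T$ is invertible, we may cancel any common power of $1-y$. We can therefore assume that
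$$F(\theta):=\sum_{j=1}^qQ_j(1)\theta^j\ne0 .$$
Write $Q_j(1)-Q_j(y)=(1-y)\tilde Q_j(y)$, with $\deg\tilde Q_j\le q-j-1$. By (9),
$$F(c)=(I-T)\sum_j\tilde Q_j(T)c^j\in(I-T)K_{q-1}\subset V_q .$$
This contradicts regularity. ∎

**Proof of Theorem 2.** Applying (N1) to $\Phi_zF$ gives
$$b(z)F(c)=R(z)(\Phi_zF)(0)-(\Phi_zF)(1)\qquad(\deg F\le p-2,\ z<0).\tag{10}$$
For $F\ne0$, both $\alpha(z)=(\Phi_zF)(0)$ and $\beta(z)=(\Phi_zF)(1)$ are nonzero rational functions.

(a) Suppose $p-2$ is not regular, and let $F$ witness this. By (N2) and (10), $R\alpha=\beta$. Since $z^{p-1}\alpha$ and $z^{p-1}\beta$ are polynomials of degree at most $p-2$, this is the excluded case. Otherwise $p-2$ is regular, and Lemmas 6 and 7 give
$$s-1\ge\dim K_{p-1}\ge\frac{(p-2)(p-1)}2+1 .$$

(b) We show that $p-3$ is always regular. Suppose $F$ witnesses the contrary. By (N2), $b(z)$ annihilates both $F(c)$ and $\Gamma F(c)=(\theta F)(c)$. From the definition of $\Phi_z$,
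$$\Phi_z(\theta F)=\theta\,\Phi_zF-\partial_z\Phi_zF.$$
Thus (10), applied to $F$ and to $\theta F$, gives
$$R\alpha=\beta,\qquad -R\alpha'=\beta-\beta' .$$
Eliminating $R$ gives $(\beta/\alpha)'=\beta/\alpha$, which no nonzero rational function satisfies. Hence $p-3$ is regular. Lemma 7 and two applications of Lemma 6 give
$$s-1\ge\frac{(p-3)(p-2)}2+2,$$
which is the claim. ∎

Test problems satisfy (H) in $L^2$, and $e^z$ is not rational. So Theorem 2(a) proves the lower bound in Theorem 1.

**Remark.** A nondiffusing component is needed only for (N3), and hence only for Lemma 6. If (3) is assumed only for test problems with all $\kappa_r>0$, the proof of (a) still gives $s\ge1+\dim K_{p-2}=S(p)-1$.

## 4. Optimal methods of every order

### Construction

Choose distinct nodes $\theta_0=0,\theta_1,\dots,\theta_{p-1}$ in $[0,1]$. Let $\ell_i$ be their Lagrange polynomials and $\omega_i=\int_0^1\ell_i$. We require $\omega_{p-1}\ne0$. The Gauss–Lobatto nodes are one admissible choice.

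For an $X$-valued polynomial $P$, put
$$Y[P](\theta)=e^{\theta hA}u_n+h\int_0^\theta e^{(\theta-\xi)hA}P(\xi)\,d\xi .$$
One step of the method is as follows.

1. Set $P_0=f(t_n,u_n)$ and $Y_1=Y[P_0]$.
2. For $l=1,\dots,p-2$, let $P_l$ be the polynomial of degree at most $l$ with
$$P_l(0)=P_0,\qquad P_l(\theta_i)=f(t_n+\theta_ih,Y_l(\theta_i))\quad(1\le i\le l).$$
Set $Y_{l+1}=Y[P_l]$.
3. Form one more stage,
$$U_*=Y_{p-1}(\theta_{p-1})+\sum_{i=1}^{p-2}\frac{\omega_i}{\omega_{p-1}}\bigl(Y_{p-1}(\theta_i)-Y_{p-2}(\theta_i)\bigr).\tag{11}$$
4. Let $P$ have degree at most $p-1$, agree with $P_{p-2}$ at $\theta_0,\dots,\theta_{p-2}$, and satisfy $P(\theta_{p-1})=f(t_n+\theta_{p-1}h,U_*)$. Set $u_{n+1}=Y[P](1)$.

Since $\int_0^\theta e^{(\theta-\xi)z}\xi^kd\xi=k!\,\theta^{k+1}\varphi_{k+1}(\theta z)$, this is an EERK method. It has $1+\sum_{l=1}^{p-2}l+1=S(p)$ stages.

Steps 1 and 2 are the known iterated interpolation. The single stage (11) replaces its whole last sweep of $p-1$ stages. It is deliberately inaccurate, so that its error cancels the weighted errors of the preceding sweep. For $p=3$, nodes $0,\frac12,1$ and $A=0$, the construction gives Kutta's third-order method.

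### Convergence

Assume (H), and let $h$ be small.

**Stage errors.** Start a step from $u(t)$ at a variable time $t\in[0,1-h]$. For a function $G$ of $t$, let $\|G\|_{\rm Lip}$ be its supremum norm plus its Lipschitz constant. If $\|G\|_{\rm Lip}$ is small, the function
$$f\bigl(t+\theta h,u(t+\theta h)+G(t)\bigr)-f\bigl(t+\theta h,u(t+\theta h)\bigr)$$
has Lip norm at most $C\|G\|_{\rm Lip}$. This follows by writing it as $\int_0^1f_u(t+\theta h,u(t+\theta h)+\lambda G(t))\,d\lambda\;G(t)$.

Put $F(t)=f(t,u(t))$ and $E_l(\theta)=Y_l(\theta)-u(t+\theta h)$. By variation of constants,
$$E_{l+1}(\theta)=h\int_0^\theta e^{(\theta-\xi)hA}\bigl(P_l(\xi)-F(t+\xi h)\bigr)d\xi .$$
For $l\le p-2$, interpolating $\xi\mapsto F(t+\xi h)$ at $\theta_0,\dots,\theta_l$ gives an error $O(h^{l+1})$. So does interpolating its $t$-derivative. Induction on $l$ therefore gives, uniformly in $\theta$,
$$\|E_l(\theta)\|_{\rm Lip}=O(h^{l+1})\qquad(1\le l\le p-1).$$

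The stages used in Step 4 have errors
$$G_i=E_{p-2}(\theta_i)\quad(1\le i\le p-2),\qquad G_{p-1}=U_*-u(t+\theta_{p-1}h).$$
By (11),
$$\|G_i\|_{\rm Lip}=O(h^{p-1}),\qquad \sum_{i=1}^{p-1}\omega_iG_i=\sum_{i=1}^{p-1}\omega_iE_{p-1}(\theta_i)=O(h^p).\tag{12}$$

**Local error.** Put $J(t)=f_u(t,u(t))$ and $B_i=\int_0^1e^{(1-\xi)hA}\ell_i(\xi)\,d\xi$. Since $p\ge2$,
$$P(\theta_i)-F(t+\theta_ih)=J(t)G_i(t)+O(h^p)\qquad(1\le i\le p-1),$$
while $P(0)=F(t)$. Interpolation at all $p$ nodes has error $O(h^p)$. Using (12), the local error is therefore
$$\delta(t)=h\sum_{i=1}^{p-1}(B_i-\omega_iI)J(t)G_i(t)+O(h^{p+1}).\tag{13}$$

**Accumulation.** We use summation by parts, as in [4]. The function $Z(x)=e^{xhA}$ satisfies $\|Z(x)\|\le M$ and $\|Z''(x)\|\le4M^2/x^2$ for $0<x\le1/h$. Linear interpolation gives, for $0\le\tau\le1$ and $(k+1)h\le1$,
$$Z(k+\tau)-Z(k)=\tau\bigl(Z(k+1)-Z(k)\bigr)+O\bigl((1+k)^{-2}\bigr).$$
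On summing over $k$, the first term telescopes and the second is summable. Since $B_i-\omega_iI=\int_0^1(Z(1-\xi)-I)\ell_i(\xi)\,d\xi$, it follows that
$$\Bigl\|\sum_{k<n}e^{khA}(B_i-\omega_iI)\Bigr\|\le C\qquad(nh\le1).$$
By (12), the sequence $J(t_k)G_i(t_k)$ has supremum and total variation $O(h^{p-1})$. Abel summation in (13) now yields
$$\Bigl\|\sum_{k<n}e^{(n-1-k)hA}\delta(t_k)\Bigr\|\le Ch^p .$$

The one-step map has the form $v\mapsto e^{hA}v+h\Psi(t,v)$, where $\Psi$ is Lipschitz in $v$, uniformly in $t$ and $h$, in a smaller tube. While the iterates stay in that tube, $e_n=u_n-u(t_n)$ satisfies
$$\|e_n\|\le Ch^p+Ch\sum_{k<n}\|e_k\| .$$
Gronwall's lemma gives $\|e_n\|\le Ch^p$, which also keeps the iterates in the tube. The constant depends only on the method and the bounds in (H). This completes the proof of Theorem 1. ∎

**Inhomogeneous boundary data.** As in [9], subtract a smooth extension of the data from $u$. For the systems of the next section, the resulting problem satisfies (H) in the maximum norm (see [13]; density of $D(A)$ was not used above). The optimal methods thus keep order $p$ for time-dependent boundary data.

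## 5. Boundary corrections of arbitrary order

### Setting

Let $\Omega\subset\mathbb R^d$ be a bounded smooth domain, and consider
$$u_t=\mathcal Lu+f(t,x,u),\qquad \mathcal L=\operatorname{diag}(\kappa_r\Delta),\quad\kappa_r\ge0,\qquad \mathcal Bu=g\ \text{ on }\partial\Omega.\tag{14}$$
The operator $\mathcal B$ acts on the diffusing components. It is either the trace, of order $\sigma=0$, or $\partial_{\mathbf n}+\lambda$ with $\lambda\ge0$, of order $\sigma=1$. We assume that $f$ is smooth and $u\in C^\infty([0,1]\times\overline\Omega)$. Unlabelled norms are maximum norms.

Take a scheme (2) of classical order $p$ with $R=e^z$, all of whose coefficient functions have the form
$$\psi(z)=\int_{[0,L]}e^{\theta z}d\mu(\theta)=\sum_{l\ge0}\psi_lz^l\tag{15}$$
for finite signed measures $\mu$. Every EERK method has this form.

### The corrected scheme

Let $v$ be continuous on $\overline\Omega$, and let $\beta=(\beta_l)$ be a finite list of continuous boundary functions. Let $y(\tau;v,\beta)$ be the bounded solution of
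$$y_\tau=\mathcal Ly,\qquad y(0)=v,\qquad \mathcal By(\tau)=\sum_l\frac{\tau^l}{l!}\beta_l\quad(\tau>0).$$
Define
$$\psi\{v,\beta\}=\int y(\theta h;v,\beta)\,d\mu(\theta).$$
These are the corrected operators of [1, 3]. For example, with Dirichlet data and harmonic extension $\Lambda$,
$$\varphi_k\{v,\beta\}=\varphi_k(hA)v+\sum_lh^l\Bigl(\tfrac1{(k+l)!}I-\varphi_{k+l}(hA)\Bigr)\Lambda\beta_l .$$

What is new is the choice of $\beta$. We use no numerical differentiation in time, and we differentiate in space with a spacing $H\ge\sqrt h$ that is independent of any mesh.

**Difference operators.** Cover $\partial\Omega$ by finitely many patches, each with a basis $e_1,\dots,e_d$ such that $x+\sum_i[0,1]e_i\subset\overline\Omega$ for all $x$ in the patch. Interpolate $v$ by a tensor-product polynomial at the points $x+H\sum_ik_ie_i$, $0\le k_i\le2p-1$. Apply $\partial^\alpha$ to the interpolant at $x$, and combine the patches by a partition of unity. Call the result $D^\alpha v$.

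The operator $D^\alpha$ has norm $O(H^{-|\alpha|})$ and is exact on polynomials of degree below $2p$. By Taylor's theorem, for $|\alpha|<2p$ and $\sqrt h\le H\le1/(2p)$,
$$h^{|\alpha|/2}\|D^\alpha v\|\le C\|v\|,\qquad h^{|\alpha|/2}\|D^\alpha v-\partial^\alpha v\|_{\partial\Omega}\le CH^{2p}\|v\|_{C^{2p}}.\tag{16}$$

**Boundary values.** Induction on $l$ in (14) gives
$$\mathcal B\mathcal L^lu=\partial_t^lg-G_l,\qquad G_l=\sum_{k<l}\mathcal B\mathcal L^{l-1-k}\partial_t^k\bigl[f(t,x,u)\bigr].$$
Use (14) to eliminate the time derivatives of $u$ from $G_l$. Then $G_0=0$, and for $l\ge1$ each component of $G_l$ is a finite sum of terms
$$\phi(t,x,u)\prod_i\partial^{\alpha_i}u_{r_i},\qquad \phi\text{ smooth},\qquad\sum_i|\alpha_i|\le2l-2+\sigma.\tag{17}$$
Indeed, a space derivative raises $\sum_i|\alpha_i|$ by at most one, and a time derivative raises it by at most two.

We use two lists of boundary functions.

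- For $0\le l\le p$, let $\beta_l(t,v)$ be $\partial_t^lg-G_l$ with every $\partial^\alpha u$, including $u$ itself, replaced by $D^\alpha v$.
- For $0\le l\le p-1$, let $\gamma_l(v)$ be $\mathcal B\mathcal L^lv$ with every $\partial^\alpha$ replaced by $D^\alpha$.

Write $\chi_{s+1}=R$ and $a_{s+1,j}=b_j$. The corrected scheme is
$$U_i=\chi_i\{u_n,\beta(t_n,u_n)\}+h\sum_{j<i}a_{ij}\{F_j,\gamma(F_j)\}\quad(1\le i\le s+1),\qquad u_{n+1}=U_{s+1},\tag{18}$$
where $F_j=f(t_n+c_jh,\cdot,U_j)$. Derivatives of $f$ are needed only on $\partial\Omega$.

### Proof of Theorem 3

We show that, for sufficiently small $H\ge\sqrt h$,
$$\max_n\|u_n-u(t_n)\|\le CH^{2p}.\tag{19}$$
The choice $H=\sqrt h$ then gives order $p$.

**Step 1: a maximum principle.** If $y$ is bounded and $y_\tau=\mathcal Ly+r$, then for $\tau\le Lh$,
$$\|y(\tau)\|\le\|y(0)\|+\tau\sup\|r\|+Ch^{\sigma/2}\sup\|\mathcal By\|.\tag{20}$$
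For $\sigma=0$ this is the usual maximum principle. For $\sigma=1$, choose a smooth $\zeta\ge0$ with $\zeta=0$ and $\partial_{\mathbf n}\zeta=-1$ on $\partial\Omega$. For large $C_0$, the function
$$\bar y=\sqrt h\,\exp\bigl(C_0\tau/h-\zeta/\sqrt h\bigr)$$
satisfies $\bar y_\tau\ge\kappa_r\Delta\bar y$ and $\mathcal B\bar y\ge1$. Comparison gives (20). For nondiffusing components, (20) is immediate.

**Step 2: stability.** By (17), $h^{l-1+\sigma/2}G_l$ is a function of the scaled derivatives $h^{|\alpha|/2}\partial^\alpha u$ that is Lipschitz on bounded sets, uniformly for $h\le1$. For $v,w$ in a bounded set, (16) therefore gives
$$
\begin{aligned}
h^{l+\sigma/2}\|\beta_l(t,v)-\beta_l(t,w)\|&\le Ch\|v-w\|,\\
h^{l+\sigma/2}\|\beta_l(t,u(t))-\mathcal B\mathcal L^lu(t)\|&\le ChH^{2p}.
\end{aligned}\tag{21}
$$
It also gives
$$h^{l+\sigma/2}\|\gamma_l(v)\|\le C\|v\|,\qquad h^{l+\sigma/2}\|\gamma_l(v)-\mathcal B\mathcal L^lv\|\le CH^{2p}\|v\|_{C^{2p}}.\tag{22}$$

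By (20) and (22), the linear maps $v\mapsto\psi\{v,\gamma(v)\}$ are bounded uniformly in $h$ and $H$. By (20) and (21), the maps $v\mapsto\chi_i\{v,\beta(t,v)\}$ are uniformly bounded and Lipschitz on bounded sets. For $\chi_{s+1}=e^z$ the Lipschitz constant is at most $1+Ch$.

Induction over the stages shows that the one-step map (18) has Lipschitz constant at most $1+Ch$ on bounded sets.

**Step 3: comparison with Taylor polynomials.** For smooth $v$, the polynomial $Q(\tau)=\sum_{l\le q}\tau^l\mathcal L^lv/l!$ satisfies
$$Q_\tau-\mathcal LQ=-\tau^q\mathcal L^{q+1}v/q! .$$
Apply (20) to $y-Q$, first with $q=p$ and then with $q=p-1$. Using (21), (22) and $h^p\le H^{2p}$, and integrating against $\mu$, we get
$$
\begin{aligned}
\psi\{u(t),\beta(t,u(t))\}&=\sum_{l\le p}\psi_l(h\mathcal L)^lu(t)+O(hH^{2p}),\\
\psi\{v,\gamma(v)\}&=\sum_{l<p}\psi_l(h\mathcal L)^lv+O(H^{2p}\|v\|_{C^{2p}}).
\end{aligned}\tag{23}
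$$
With $\chi_{i,l}$ and $a_{ij,l}$ the Taylor coefficients of $\chi_i$ and $a_{ij}$, define recursively
$$\bar U_i=\sum_{l\le p}\chi_{i,l}(h\mathcal L)^lu(t)+h\sum_{j<i}\sum_{l<p}a_{ij,l}(h\mathcal L)^lf(t+c_jh,\cdot,\bar U_j).$$
These are smooth functions of $(h,t,x)$. By (23), Step 2 and induction on $i$, the step (18) started from $u(t)$ satisfies
$$U_i=\bar U_i+O(hH^{2p}).\tag{24}$$

**Step 4: use of the classical order.** We claim that $\bar U_{s+1}=u(t+h)+O(h^{p+1})$.

Fix $t$ and $x_0\in\Omega$. For smooth functions of $(h,x)$, write $v\equiv w$ if their Taylor coefficients of $h^k(x-x_0)^\alpha$ agree whenever $2k+|\alpha|\le2p$. This relation is preserved by sums, by multiplication by $h$, by composition with $f$, and by $h\mathcal L$.

Let $\Pi$ take the Taylor polynomial in $x$ of degree $2p$ at $x_0$, so that $\Pi v\equiv v$. The range of $\Pi$ is finite-dimensional and invariant under $\mathcal L$. On this space consider the ODE
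$$y'=\mathcal Ly+\Pi f(\cdot,\cdot,y),\qquad y(t)=\Pi u(t).$$
Let $y_1$ be the result of one step of the uncorrected scheme (2) for this ODE.

Induction over the stages gives $y_1\equiv\bar U_{s+1}$, because the terms omitted from $\bar U_i$ contain a factor $h^{p+1}$. Also $y(t+h)\equiv u(t+h)$, by induction on the power of $h$. Indeed, both equations determine the coefficient of $h^{k+1}(x-x_0)^\alpha$ by the same formula from coefficients with indices $k'\le k$ and $|\alpha'|\le|\alpha|+2$.

Classical order $p$ gives $y_1-y(t+h)=O(h^{p+1})$. Hence the $h$-derivatives of $\bar U_{s+1}-u(t+h)$ up to order $p$ vanish at $h=0$, $x=x_0$. Since $x_0$ and $t$ were arbitrary and the functions are smooth up to the boundary, the claim follows uniformly.

**Step 5: convergence.** By (24) and Step 4, the local error is $O(hH^{2p})$. As long as the global error satisfies $\|e_n\|\le1$, Step 2 gives
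$$\|e_{n+1}\|\le(1+Ch)\|e_n\|+ChH^{2p}.$$
This proves (19) for small $H$.

**Step 6: classical tableaux.** Let $(\hat a,\hat b,c)$ be an explicit Runge–Kutta method of order $p$. Applying it to the equation for $e^{-tA}u$ gives Lawson's scheme [14],
$$\chi_i=e^{c_iz},\qquad a_{ij}=\hat a_{ij}e^{(c_i-c_j)z},\qquad b_j=\hat b_je^{(1-c_j)z},\qquad R=e^z,$$
which has classical order $p$. Replace any factor $e^{\theta z}$ with $\theta<0$ by $\sum_{k=0}^p\lambda_k(\theta)e^{kz/p}$, where the $\lambda_k$ are the Lagrange polynomials of the nodes $k/p$. The two agree up to $O(z^{p+1})$. The resulting scheme has classical order $p$, the same number of stages, and coefficients of the form (15). So (19) applies to it. ∎

**Corollary 8 (full discretization).** *Let $\Omega=(0,1)$ with Dirichlet data. Discretize the linear problems in (18) by central second differences on a uniform mesh of width $\Delta x$, and take $H=\Delta x\lceil\sqrt h/\Delta x\rceil$. For all sufficiently small $h$ and $\Delta x$, with no relation between them, the nodal error is at most $C(h^p+\Delta x^2)$.*

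*Proof.* Take $e_1=1$ at $x=0$ and $e_1=-1$ at $x=1$. Then the stencils of $D^\alpha$ consist of grid points. The semidiscrete heat equation satisfies (20), so Step 2 is unchanged.

In Step 3, the restriction of $Q$ to the grid has an additional residual $O(\Delta x^2)$ for the smooth functions $v$ that occur. By (20), this adds $O(h\Delta x^2)$ to (23) and (24). Step 4 is unchanged. Step 5 gives the bound $C(H^{2p}+\Delta x^2)$, and $H\le\sqrt h+\Delta x$. ∎

## References

1. B. Cano, M. J. Moreta, *Avoiding order reduction with explicit Runge–Kutta exponential methods in nonlinear initial boundary value problems*, arXiv:2211.11318.
2. B. Cano, M. J. Moreta, *Simplified explicit exponential Runge–Kutta methods without order reduction*, arXiv:2307.08389.
3. B. Cano, N. Reguera, *Order reduction and how to avoid it when Lawson methods integrate reaction-diffusion boundary value problems*, arXiv:1909.12659.
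4. M. Hochbruck, A. Ostermann, *Explicit exponential Runge–Kutta methods for semilinear parabolic problems*, SIAM J. Numer. Anal. 43 (2005), 1069–1090.
5. V. T. Luan, A. Ostermann, *Explicit exponential Runge–Kutta methods of high order for parabolic problems*, J. Comput. Appl. Math. 256 (2014), 168–179; arXiv:1307.0661.
6. V. T. Luan, *Efficient exponential Runge–Kutta methods of high order: construction and implementation*, BIT 61 (2021), 535–560.
7. V. T. Luan, T. Alhsmy, *Sixth-order exponential Runge–Kutta methods for stiff systems*, Appl. Math. Lett. 153 (2024), 109036; arXiv:2311.08600.
8. C. Quan, X. Wang, P. Zheng, Z. Zhou, *Maximum bound principle and original energy dissipation of arbitrarily high-order rescaled exponential time differencing Runge–Kutta schemes for Allen–Cahn equations*, arXiv:2404.19188.
9. C. Arranz-Simón, A. Ostermann, *Exponential integrators for parabolic problems with non-homogeneous boundary conditions*, arXiv:2510.21381.
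10. A. Biswas, D. I. Ketcheson, B. Seibold, D. Shirokoff, *Algebraic structure of the weak stage order conditions for Runge–Kutta methods*, SIAM J. Numer. Anal. 62 (2024), 48–72.
11. S. P. Nørsett, A. Wolfbrandt, *Attainable order of rational approximations to the exponential function with only real poles*, BIT 17 (1977), 200–208.
12. E. Hairer, S. P. Nørsett, G. Wanner, *Solving Ordinary Differential Equations I*, 2nd ed., Springer, 1993.
13. A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.
14. J. D. Lawson, *Generalized Runge–Kutta processes for stable systems with large Lipschitz constants*, SIAM J. Numer. Anal. 4 (1967), 372–380.
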